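\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}\def\D{\mathbb{D}}
\def\im{\operatorname{Im}}\def\re{\operatorname{Re}}
\def\p{\mathbf{p}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Local rigidity of Suris potentials of arbitrary eccentricity on arbitrary rotation intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every non-constant Suris potential is locally rigid with respect to every interval of rotation numbers. If a $C^2$ potential is uniformly close to it, and its standard map has an invariant curve of periodic points for each rational rotation number in the interval, then it is a Suris potential. The same holds near the constant potentials for intervals such as $[\frac16,\frac13]$. The theorem of Fierobe and Tsodikovich required small eccentricity, smallness in $C^r$ with $r\ge23$, and the interval $[\frac16,\frac13]$. The proof combines a Hopf-type estimate with analytic continuation along the complexified invariant curves. As corollaries we obtain spectral rigidity, and rigidity along deformations of any size.
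\end{abstract}

\section{Introduction and Main Results}

\subsection{Standard maps and Suris potentials}

Let $\T=\R/\Z$ and $V\in C^2(\T)$. The equilibria of the Frenkel--Kontorova chain with potential $V$ are the solutions of
\[
x_{n+1}+x_{n-1}=f(x_n),\qquad f(x)=2x+V'(x).
\]
In the coordinates $(x,y)=(x_n,x_{n+1})$ they are the orbits of the \emph{standard map}
\[
F_V(x,y)=(y,f(y)-x),
\]
an area-preserving twist map of the cylinder $\R^2/\Z(1,1)$. Invariant curves are always understood to be non-contractible.

\begin{definition}
$F_V$ is \emph{rationally integrable} in an interval $J$ if, for every $\rho\in J\cap\Q$, it has an invariant curve of rotation number $\rho$ consisting of periodic points.
\end{definition}

Because of the symmetries $\rho\mapsto-\rho$ and $\rho\mapsto\rho+1$, we only consider $J\subset(0,\frac12)$. The known integrable examples are due to Suris \cite{Suris}. Write $z=e^{2\pi ix}$ and $\D=\{|z|<1\}$.

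\begin{definition}
Let $Q(z)=1+az+bz^2=(1-\bar\alpha_1z)(1-\bar\alpha_2z)$ with $\alpha_1,\alpha_2\in\D$. A function $V$ with
\[
V'(x)=-\tfrac1\pi\im\log Q(z)
\]
is a \emph{Suris potential of frequency $2\pi$}. For an integer $m\ge 1$, the function $m^{-2}V(mx)$ is a \emph{Suris potential of frequency $2\pi m$}.
\end{definition}

With $a=-(A+iB)$ and $b=-(C+iD)$ this is \cite[Definition 1]{FT}, and $\sqrt{|a|^2+|b|^2}$ is the \emph{eccentricity}. The condition $\alpha_1,\alpha_2\in\D$ only says that $\log Q$ is continuous on the unit circle, so it describes the whole family.

\subsection{Local rigidity}

Fierobe and Tsodikovich \cite[Theorem 2]{FT} considered a Suris potential of small eccentricity and a perturbation that is small in $C^r$, for some $r\ge23$. They proved that rational integrability in $[\frac16,\frac13]$ forces the perturbed potential to be of Suris type. Our main result is the following.

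\begin{theorem}\label{thm:main}
Let $V_S$ be a Suris potential of frequency $2\pi$, and let $J\subset(0,\frac12)$ be a closed interval with non-empty interior. If $V_S$ is constant, assume that $J$ contains a multiple of $1/n$ for every $n\ge3$. Then there is $\delta>0$ such that every $V\in C^2(\T)$ with $\norm{V-V_S}_{C^0}<\delta$, for which $F_V$ is rationally integrable in $J$, is a Suris potential.

Its frequency is $2\pi$, unless $V_S$ is non-constant and $\frac12$-periodic and $\frac14\notin J$. In that case the frequency is $2\pi$ or $4\pi$, and both occur.
\end{theorem}

Every interval containing $[\frac15,\frac13]$ satisfies the condition for constant $V_S$. The theorem of \cite{FT} thus follows from the single case $V_S=0$, $J=[\frac16,\frac13]$. No bound on the derivatives of $V$ is assumed.

The model for such results is the local Birkhoff conjecture for billiards, proved near circles in \cite{ADK} and near all ellipses in \cite{KS}. The closest work is that of Huang \cite{Huang}, who treats non-circular ellipses and arbitrary rotation intervals, under $C^1$ smallness and a bound in $H^r$, $r>\frac{11}2$. Section \ref{sec:linear} follows the outline of his linear analysis: continue a solution off a finite set, remove the spurious singular points using rational rotation numbers and a lattice point argument, and then eliminate the monodromy. Our continuation mechanism is different. It combines subharmonicity with Abel's elimination method for webs (see \cite{PP}). The nonlinear estimate of Section \ref{sec:hopf} belongs to the circle of ideas of Hopf rigidity \cite{Bialy,BM}. Finally, for two subfamilies of Suris potentials the linearized problem has additional solutions, and we need a second-order argument.

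One would like to remove the closeness assumption altogether, as was recently done for billiards that are integrable near the boundary \cite{OpenAI}. We do not prove such a global statement. We also leave open the case where $V_S$ is constant and $J$ fails the condition of Theorem \ref{thm:main}.

\subsection{Spectral rigidity and deformations}

Let $\beta_V$ be Mather's beta function: $\beta_V(\rho)$ is the minimal average of $\frac12(x_{n+1}-x_n)^2+V(x_n)$ over configurations of rotation number $\rho$.

\begin{corollary}\label{cor:beta}
Let $V_S$, $J$ and $\delta$ be as in Theorem \ref{thm:main}. If $V\in C^2(\T)$, $\norm{V-V_S}_{C^0}<\delta$, and $\beta_V=\beta_{V_S}$ on a neighborhood of $J$, then $V$ is a Suris potential.
\end{corollary}

Since the eccentricity is arbitrary, deformations need not be small.

\begin{corollary}\label{cor:path}
Let $(V_\tau)_{\tau\in[0,1]}$ be a path of $C^2$ potentials, continuous in the $C^0$ topology, with $V_0$ a Suris potential of frequency $2\pi$. If every $F_{V_\tau}$ is rationally integrable in $[\frac15,\frac13]$, in particular if $\beta_{V_\tau}=\beta_{V_0}$ for all $\tau$, then every $V_\tau$ is a Suris potential of frequency $2\pi$.
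\end{corollary}

\textbf{Structure of the paper:} Section \ref{sec:twist} collects facts on twist maps. Section \ref{sec:aa} describes the real and complex invariant curves of Suris maps. Section \ref{sec:hopf} gives the a priori estimate that allows us to linearize. The linearized problem is solved in Section \ref{sec:linear}, and the second-order obstructions are computed in Section \ref{sec:second}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and the corollaries in Section \ref{sec:cor}.

\section{Twist maps and invariant curves}\label{sec:twist}

By Birkhoff's theorem, an invariant curve of $F=F_V$ is the graph of an increasing homeomorphism $g$ of $\R$ with $g(x+1)=g(x)+1$. Invariance means that
\begin{equation}\label{eq:herman}
g+g^{-1}=f .
\end{equation}
Hence $f'\ge0$ as soon as there is one invariant curve. Curves with different rotation numbers are disjoint and ordered. Put $c(g)=\int_0^1(g(x)-x)\,dx$, and note that $c(g^{-1})=-c(g)$.

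\begin{proposition}[\cite{Mather,MF}]\label{prop:mather}
Orbits on an invariant curve $g$ minimize the action. If $g$ has rotation number $\rho$, then $c(g)$ is a subgradient of $\beta_V$ at $\rho$. The function $\beta_V$ is differentiable at every irrational number. It is differentiable at a rational number if and only if there is an invariant curve of periodic points with that rotation number.
\end{proposition}

\begin{lemma}\label{lem:limit}
Let $V_k,V\in C^2(\T)$ with $V_k\to V$ uniformly. Let $g_k$ be invariant curves of $F_{V_k}$ whose rotation numbers tend to $\rho$. Then $V_k'\to V'$ uniformly, and a subsequence of $g_k$ converges uniformly to an invariant curve of $F_V$ of rotation number $\rho$.
\end{lemma}

\begin{proof}
The functions $x^2+V_k$ are convex, so their derivatives $f_k$ converge uniformly. By \eqref{eq:herman}, the increments of $g_k^{\pm1}$ are bounded by those of $f_k$. Apply the Arzel\`a--Ascoli theorem.
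\end{proof}

For bounded measurable functions $A,B$ with compact support on the cylinder, set
\[
\mathcal JA=f'(x)A-A\circ F-A\circ F^{-1},\qquad \mathcal Q(A,B)=\int B\,\mathcal JA\,dx\,dy .
\]
The form $\mathcal Q$ is symmetric, because $F$ preserves area.

\begin{lemma}\label{lem:positive}
Let $F$ be rationally integrable in $[\rho_1,\rho_2]$, with $\rho_1,\rho_2\in\Q$. Let $\mathcal A$ be the annulus between the periodic curves of rotation numbers $\rho_1$ and $\rho_2$. Then $\mathcal Q(A,A)\ge0$ for every $A$ supported in $\mathcal A$.
\end{lemma}

\begin{proof}
Take a point of $\mathcal A$ that lies on none of the periodic curves. The supremum $g_-$ of those below it and the infimum $g_+$ of those above it are invariant curves with the same rotation number. By Proposition \ref{prop:mather}, $c(g_-)=c(g_+)$, so $g_-=g_+$. Thus every point of $\mathcal A$ lies on an invariant curve, and its orbit is minimizing. The second variation along the orbit gives
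\[
\sum_{j=1}^nf'(x_j)\xi_j^2-2\sum_{j=1}^{n-1}\xi_j\xi_{j+1}\ge0 .
\]
Take $\xi_j=A\circ F^j$, integrate over $\mathcal A$, divide by $n$, and let $n\to\infty$.
\end{proof}

\section{Action-angle coordinates for the Suris map}\label{sec:aa}

\subsection{The invariant curves}

In this section $F=F_{V_S}$. Put $w=e^{2\pi iy}$ and
\[
Q^*(z)=(z-\alpha_1)(z-\alpha_2),\qquad R=Q^*/Q,\qquad \gamma(z)=az+\bar a/z .
\]
Then $e^{2\pi if}=R(z)$, and
\begin{equation}\label{eq:poisson}
f'(x)=\frac{zR'(z)}{R(z)}=\frac{1-|\alpha_1|^2}{|z-\alpha_1|^2}+\frac{1-|\alpha_2|^2}{|z-\alpha_2|^2}\qquad(x\in\R).
\end{equation}
Suris' integral is
\[
I=\frac{Q(z)w+Q^*(z)/w}{z}+\gamma(z)=2|Q(z)|\cos\big(2\pi y-\pi f(x)\big)+\gamma(z),
\]
where the second expression is valid for real $x,y$. It is symmetric in $(z,w)$ and invariant under $w\mapsto R(z)/w$, so $I\circ F=I$. On the unit circle,
\begin{equation}\label{eq:confocal}
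\gamma\pm2|Q|=\big(|z-\alpha_1|\pm|z-\alpha_2|\big)^2-2-|\alpha_1|^2-|\alpha_2|^2 .
\end{equation}
The triangle inequality therefore gives $t_-:=\max(\gamma-2|Q|)<t_+:=\min(\gamma+2|Q|)$.

\begin{proposition}\label{prop:aa}
For $t\in(t_-,t_+)$,
\[
g_t=\frac f2+\frac1{2\pi}\arccos\frac{t-\gamma}{2|Q|}
\]
is an invariant curve on which $I=t$. Its rotation number $\omega(t)$ is an analytic diffeomorphism onto $(0,\frac12)$. On the union of these curves there are analytic coordinates $(\theta,\omega)\in\T\times(0,\frac12)$ in which $F(\theta,\omega)=(\theta+\omega,\omega)$.
\end{proposition}

\begin{proof}
The components of $\{I=t\}$ are the graphs of $g_t+k$ and $f-g_t+k$, $k\in\Z$. They are permuted by the exchange of $x$ and $y$. So $g_t$ is a diffeomorphism, and its inverse is one of these functions. Since $0<c(g_t)<\frac12$ and $c(g_t^{-1})=-c(g_t)$, the inverse is $f-g_t$.

The form $dx/I_y$ on the curve is invariant, and its normalized primitive $\theta(x,t)$ satisfies $\theta(g_t(x),t)=\theta(x,t)+\omega(t)$. Differentiating in $t$ and averaging gives $\omega'=\int\theta_x(g_t,t)\,\partial_tg_t\,d\theta<0$. The limit curve at $t_+$ meets $g^{-1}$, and the limit curve at $t_-$ meets $g^{-1}+1$. Their rotation numbers are therefore $0$ and $\frac12$.
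\end{proof}

In particular, $F$ is rationally integrable in $(0,\frac12)$, and $g_t$ is the only invariant curve with its rotation number. We write
\[
x_j=x\circ F^j,\qquad z_j=z\circ F^j,\qquad \{A,B\}=A_xB_y-A_yB_x,\qquad X=\{\,\cdot\,,I\}.
\]
Then $Xx=I_y$, and $X=\lambda(\omega)\partial_\theta$ with $\lambda\neq0$. Since $x_j=g_t^j(x_0)$ and $\partial_tg_t<0$, we have on the real annulus
\begin{equation}\label{eq:twist}
dx_0\wedge dx_j\ne0\qquad(j\neq0).
\end{equation}

\subsection{The complex curves}

In the rest of this section, and in Sections \ref{sec:linear} and \ref{sec:second}, $V_S$ is non-constant and $\alpha:=\alpha_1\ne0$. We replace $J$ by a subinterval whenever convenient, and $U$ is a complex disc with diameter $J$.

The equation $I=t$ is quadratic in $w$, with discriminant
\[
\Delta(z,t)=z^2(t-\gamma(z))^2-4Q(z)Q^*(z).
\]
For large $t$ this binary quartic has two distinct roots near $0$ and two near $\infty$. Hence $C_t=\{v^2=\Delta\}$ has genus one for all but finitely many $t$. As $(Xz)^2$ is a constant multiple of $\Delta$, the function $z(\theta,\omega)$ extends meromorphically to $(\C/\Z)\times U$. It is elliptic of order two in $\theta$. The involution $\iota$ of $C_t$ that preserves $z$ is a reflection in $\theta$. It exchanges the two roots $z_1,z_{-1}$ of the quadratic.

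For real $\omega$, the set $|z|=1$ in $C_t$ consists of the real circle and its image under $\iota$. Therefore $z$ maps a strip
\[
\mathcal S=\{0<\im\theta<\ell(\omega)\}/\Z
\]
two-to-one onto $\D$. At $z=0$ the quadratic is $Q^*(w)=0$. So there are holomorphic functions $\theta=\zeta(\omega)$, with values in $\mathcal S$ for real $\omega$, at which
\begin{align*}
(z_{-1},z_0,z_1)&=(\alpha_2,0,\alpha_1)\ \text{ or }\ (\alpha_1,0,\alpha_2)&&\text{if } b\neq0,\\
(z_{-1},z_0,z_1,z_2)&=(\alpha,0,0,\alpha)&&\text{if } b=0.
\end{align*}
We call the corresponding three or four points $\zeta+j\omega$ a \emph{chain}, and write $\sum_j^{\rm ch}$ for a sum over these indices. These are the singularity confinement patterns of $F$ in the sense of \cite{GRP}. If $b\ne0$ and $\alpha_1\neq\alpha_2$, there are two chains, exchanged by $\iota$. Otherwise there is one. The chains contain all points of $\mathcal S$ over $\{0,\alpha_1,\alpha_2\}$.

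Near $\theta=\zeta$ we use coordinates $(s,t)$, where $s$ is the multiple of $\theta-\zeta$ for which $(\partial_sz)^2=\Delta$. Then $dx_0\wedge dx_1$ is a constant multiple of $ds\wedge dt$. Note that
\begin{equation}\label{eq:speeds}
\Delta(0,t)=(\alpha_1-\alpha_2)^2,\qquad \Delta(\alpha_i,t)=\alpha_i^2(t-\gamma(\alpha_i))^2\quad(\alpha_i\ne0).
\end{equation}
So $z_j$ is a coordinate transverse to $s=0$ at both ends of a chain.

\subsection{Separating rotation numbers}

\begin{lemma}\label{lem:sep}
Let $\Sigma\subset\D$ be a finite set containing $0,\alpha_1,\alpha_2$. After shrinking $J$, there is a dense set of rationals $\omega=p/q\in J$, with $q\ge5$ prime, with the following property. Two distinct points of $\mathcal S$ over $\Sigma$ differ by a multiple of $1/q$ only if they belong to the same chain.
\end{lemma}

\begin{proof}
We may assume that the points over $\Sigma$ are analytic in $\omega$ and remain distinct. View them as points of the curve $v^2=\Delta$ over $\overline{\C(t)}$. On this curve $F$ is the translation by an element $\Omega$ of the Jacobian. This element is defined over $\C(t)$, and has infinite order because $\omega$ is not constant.

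\emph{Claim 1. Let $P,P'$ lie over $\Sigma$, with $z_*=z(P)\notin\{0,\alpha_1,\alpha_2\}$. If $\theta(P')-\theta(P)=k\omega+l$ with $k,l\in\Q$, then $k=0$.}

We have $m(P'-P)=mk\Omega$ for some integer $m\ge1$. Since $\Delta(z_*,t)$ is not a square in $\C(t)$, some Galois automorphism sends $P$ to $\iota P$. If it sends $P'$ to $\iota P'$, then $mk\Omega=-mk\Omega$, and $k=0$. Otherwise it fixes $P'$, and $m(P-\iota P)=0$. We exclude this.

Put $\mathcal D=\sqrt{QQ^*}/z$. The two zeros of $\Delta(z_*,\cdot)$ are $\gamma(z_*)\pm2\mathcal D(z_*)$. The point $z_*$ is a multiple root of $\Delta(\cdot,t)$ for both of them only if $\gamma'(z_*)=\mathcal D'(z_*)=0$. If $a\ne0$, then $\gamma'(z_*)=0$ gives $|z_*|=1$. If $a=0$, then $\mathcal D^2=1+|b|^2+bz^2+\bar bz^{-2}$, and $\mathcal D'(z_*)=0$ gives $|z_*|=1$. So $z_*$ is a simple root of $\Delta(\cdot,t_0)$ for some $t_0$.

For $t$ near $t_0$, let $Z_t(s)$ be the non-constant solution of $Z'^2=\Delta(Z,t)$ that starts at the root near $z_*$. It is at most two-to-one in a fixed disc about $0$, so it has no non-zero period in that disc. The points $P,\iota P$ correspond to $\pm s(t)$, where $0\neq s(t)\to0$ as $t\to t_0$. Hence $2ms(t)$ is not a period, a contradiction.

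\emph{Claim 2. If there are two chains, then $\iota\zeta-\zeta$ is not of the form $k\omega+l$ with $k,l\in\Z$.}

Here $b\ne0$ and $\alpha_1\ne\alpha_2$. The point $\zeta$ is rational over $\C(t)$, so $Z_j=z(\zeta+j\omega)\in\C(t)$. The relation would give $\iota(\zeta+j\omega)=\zeta+(k-j)\omega$.

If $k=2j$, then $\Delta(Z_j,t)=0$. But $\Delta$ has degree $4$ in $z$ and is irreducible, because $QQ^*$ is not a square and $\Delta(0,t)\ne0$.

If $k=2j+1$, then $Z_j=Z_{j+1}$. Two consecutive values cannot vanish, so $I(Z_j,Z_j)=t$. This is impossible, since $I(z,z)$ has degree $4$.

\emph{Conclusion.} Let $d(\omega)$ be the difference of two points over $\Sigma$ that are not in the same chain, and let $q$ be a large prime. We count the $p$ with $qd(p/q)\in\Z$.

Suppose first that $d$ is not affine with rational coefficients. If $d$ is not real-valued, or is affine, there are $O(1)$ such $p$. Otherwise there are $O(q^{2/3})$, by Jarn\'ik's theorem \cite{Jarnik} that a strictly convex arc of length $L\geq1$ contains $O(L^{2/3})$ integer points.

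Now let $d=k\omega+l$ with $k,l\in\Q$. In the situation of Claim 1, $d$ is a non-integer constant, and there is no such $p$. The remaining pairs belong to different chains, and they all impose the same condition $kp+lq\in\Z$. By Claim 2, it fails for at least one of any two consecutive $p$.
\end{proof}

\section{An a priori estimate}\label{sec:hopf}

\begin{proposition}\label{prop:hopf}
Let $V$ and $\mathcal A$ be as in Lemma \ref{lem:positive}, let $V_0\in C^2(\T)$, and put $r=V-V_0$. Let $G$ be a $C^2$ function supported in $\mathcal A$, with $\int G_y^2\,dy\ge c_0>0$ for all $x$. Put $\eta=\norm{G\circ F_{V_0}-G}_{C^1}$. Then
\[
\norm{r''}_{L^1}\le C\big(\norm{r'}_{L^2}+\eta\big).
\]
The constant $C$ depends only on $c_0$ and on bounds for $\norm{V_0}_{C^2}$, for $\norm G_{C^2}$, and for $|y-x|$ on the support of $G$.
\end{proposition}

\begin{proof}
Write $F=F_V$, $F_0=F_{V_0}$, $A=G_y$ and $E=G\circ F-G$. Since $V''\ge-2$, we have $|V'|\le2$. So all the functions below are supported in a fixed compact set. Differentiating $E$ gives
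\[
A\circ F=-G_x-E_x,\qquad f'(y)\,A\circ F=A+E_y-G_x\circ F .
\]
Substituting the first formula, composed with $F$, in the second yields
\begin{equation}\label{eq:JA}
(\mathcal JA)\circ F=E_y+E_x\circ F .
\end{equation}
Since $\int\{G,E\}=0$, we obtain a discrete Pestov identity:
\begin{equation}\label{eq:pestov}
\mathcal Q(A,A)=\int (A\circ F)E_y+AE_x=-\int E_xE_y .
\end{equation}
Comparing $G\circ F$ with $G\circ F_0$, we find
\begin{equation}\label{eq:ExEy}
\begin{aligned}
E_x&=A\circ F_0-A\circ F+O(\eta)=O(|r'(y)|+\eta),\\
E_y&=r''(y)\,A\circ F+O(|r'(y)|+\eta).
\end{aligned}
\end{equation}
For fixed $y$, the functions $A\circ F$ and $A\circ F_0$ are translates of each other in $x$. Hence
\[
\int (A\circ F)(A\circ F_0-A\circ F)\,dx=-\frac12\int(A\circ F_0-A\circ F)^2dx=O(r'(y)^2).
\]
Moreover $r''\ge-C$ and $\int r''r'^2=0$, so $\int|r''|r'^2\le C\norm{r'}_{L^2}^2$. With $M=\norm{r'}_{L^2}+\eta$, identity \eqref{eq:pestov} now gives
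\[
\mathcal Q(A,A)\le C\big(M^2+\eta\norm{r''}_{L^1}\big).
\]
Let $B=A\operatorname{sgn}r''(x)$. Then $\mathcal Q(B,B)\le C$, because $f'\ge0$ and $\int_0^1f'=2$. By \eqref{eq:JA} and \eqref{eq:ExEy},
\[
\mathcal Q(A,B)=\int|r''(x)|A^2+O(M)\ge c_0\norm{r''}_{L^1}-CM .
\]
By Lemma \ref{lem:positive}, $\mathcal Q(A,B)^2\le\mathcal Q(A,A)\mathcal Q(B,B)$. Therefore $\norm{r''}_{L^1}^2\le C(M^2+M\norm{r''}_{L^1})$, and the result follows.
\end{proof}

\section{The linearized problem}\label{sec:linear}

Again $F=F_{V_S}$. Periodic functions of $x$ are also regarded as functions of $z$. Primes on $Y$, $W$ and $f$ denote $d/dx=2\pi iz\,d/dz$. We study the equations
\begin{equation}\label{eq:trace}
\sum_{j=0}^{q-1}\big(Y(x)\,Xx+e\big)\circ F^j=0\quad\text{a.e. on the curve }\omega=p/q,\qquad p/q\in J,
\end{equation}
for a real function $Y\in L^\infty(\T)$. The term $e$ will be needed in Section \ref{sec:second}.

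\begin{definition}
A meromorphic function $e$ on $(\C/\Z)\times U$ is \emph{admissible} if it is holomorphic near $\T\times U$, its poles in $\mathcal S$ lie on the chains, and for each chain there is a function $H_e$, meromorphic near $s=0$, such that $\sum_j^{\rm ch}e\circ F^j-XH_e$ is holomorphic near $s=0$.
\end{definition}

\subsection{Rationality of the solutions}

\begin{proposition}\label{prop:rational}
Let $e$ be admissible and let $Y$ satisfy \eqref{eq:trace}. Then $Y$ is a rational function of $z$, whose poles in $\overline\D$ lie in $\{0,\alpha_1,\alpha_2\}$. For each chain, if $W'=Y$ and $H=\sum_j^{\rm ch}W(x_j)$, then $H+H_e$ is holomorphic near $s=0$, after shrinking $J$.
\end{proposition}

\begin{proof}
\emph{Step 1: $Y$ is analytic.} Put $h=Y(x)Xx+e$. Its Fourier coefficients in $\theta$ are
\[
h_n(\omega)=\lambda(\omega)\int_0^1Y(x)e^{-2\pi in\theta(x,\omega)}dx+e_n(\omega).
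\]
They are holomorphic in $U$, and $|h_n|\le Ce^{K|n||\im\omega|}$. By \eqref{eq:trace}, $h_0\equiv0$, and $h_n(\omega)=0$ whenever $n\omega\in\Z$. So $\phi_n=h_n/(e^{2\pi in\omega}-1)$ is holomorphic for $n\ne0$. The denominator is bounded below outside the discs of radius $1/(4|n|)$ about its zeros. Using the maximum principle in these discs, we get, on a smaller $U$,
\begin{equation}\label{eq:division}
|\phi_n(\omega)|\le C\sup_{|\omega'-\omega|\le C/|n|}|h_n(\omega')| ,
\end{equation}
where $\omega'$ ranges in the original disc. The distribution $\phi=\sum_{n\ne0}\phi_ne^{2\pi in\theta}$ satisfies $\phi\circ F-\phi=h$. Hence
\begin{equation}\label{eq:telescope}
\sum_{|j|\le N}h\circ F^j=\phi\circ F^{N+1}-\phi\circ F^{-N}.
\end{equation}

We use two properties of the analytic wave front set $WF_A$ \cite[Theorems 8.4.8 and 8.5.1]{Hormander}. For the boundary value of a tempered holomorphic function on a wedge, $WF_A$ lies in the dual cone. Under an analytic submersion, $WF_A$ of the pullback lies in the pullback of $WF_A$.

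The sums over $n>0$ and $n<0$ in $\phi$ are tempered and holomorphic in wedges $\pm\im\theta>K'|\im\omega|$. So covectors $\xi_1d\theta+\xi_2d\omega$ in $WF_A(\phi\circ F^j)$ satisfy $|\xi_2-j\xi_1|\le K'|\xi_1|$. For large $N$, the covectors $\pm dx_0$ are therefore not in $WF_A$ of \eqref{eq:telescope}. On the other hand, $WF_A(h\circ F^j)\subset\R\,dx_j$. By \eqref{eq:twist}, $WF_A(h)$ is empty. Thus $h$ and $Y$ are analytic. By \eqref{eq:division}, after shrinking $U$, both $h$ and $\phi$ are holomorphic near $\T\times\overline U$.

\emph{Step 2: $Y$ continues along all paths in $\D$ that avoid a finite set.} Fix $U$ and a large $N$. If $L$ is a differential operator with meromorphic coefficients on a neighborhood of $(\C/\Z)\times\overline U$, then for holomorphic germs $\psi$,
\[
L\big(\psi(z_j)Xx_j\big)=\sum_ka_{jk}\,\psi^{(k)}(z_j),
\]
with meromorphic $a_{jk}$ independent of $\psi$. We claim that $L$ can be chosen so that all $a_{jk}$ vanish for $0<|j|\le N$, while some $a_{0k}$ does not.

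Start with $L=1$ and treat the indices $j\ne0$ one at a time. If $a_{jk}$ is the top non-zero coefficient for $j$, replace $L$ by $\{x_j,a_{jk}^{-1}L(\cdot)\}$. This removes the top term for $j$ and creates no term for the indices already treated. It multiplies the top coefficient for the index $0$ by $\{x_j,z_0\}/a_{jk}$, which is not identically zero by \eqref{eq:twist}. This proves the claim.

Meromorphic functions on the product of $\C/\Z$ with a disc are quotients of holomorphic functions. Multiplying $L$ by a denominator, we may assume that its coefficients and all $L(e\circ F^j)$, $|j|\le N$, are holomorphic. Put
\[
\Psi=L\big(Y(x)Xx\big)+\sum_{|j|\le N}L(e\circ F^j),\qquad \Psi^+=L(\phi\circ F^{N+1}),\qquad\Psi^-=L(\phi\circ F^{-N}).
\]
By \eqref{eq:telescope}, $\Psi=\Psi^+-\Psi^-$ for real $\theta,\omega$. Let $v=\im\omega$. The three functions are holomorphic near the circles $\im\theta=0$, $\im\theta=-(N+1)v$ and $\im\theta=Nv$, respectively. Their Fourier coefficients, computed on these circles, are holomorphic in $\omega\in\overline U$. For $n\ge1$ they satisfy $\Psi_{-n}=\Psi^+_{-n}-\Psi^-_{-n}$ and
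\[
|\Psi_{-n}|\le C_N,\qquad|\Psi^+_{-n}|\le C_Ne^{2\pi n(N+1)v},\qquad|\Psi^-_{-n}|\le C_Ne^{-2\pi nNv}.
\]
Consequently $|\Psi^+_{-n}|\le2C_N$ for $v\ge0$, and $|\Psi^+_{-n}|\le C_Ne^{-2\pi nN|v|}$ for $v\le0$. Since $\log|\Psi^+_{-n}|$ is subharmonic,
\[
|\Psi^+_{-n}|\le2C_Ne^{-2\pi ncN}
\]
on the concentric disc of half the radius, where $c>0$ \emph{does not depend on $N$}. The same argument applies to $\Psi^-$. So $\Psi$ extends holomorphically to $0\le\im\theta<cN$.

Choose $N$ with $cN>\max\ell$. For a generic real $\omega$ in the smaller disc, $Y\circ z$ then solves a non-trivial linear ordinary differential equation with meromorphic coefficients and right-hand side on a neighborhood of $\overline{\mathcal S}$. Paths in $\D$ lift to $\mathcal S$. Hence there is a finite set $\Sigma\subset\D$, which we take to contain $0,\alpha_1,\alpha_2$, such that $Y$ continues from the unit circle along every path in $\D\setminus\Sigma$.

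\emph{Step 3: the other points of $\Sigma$ are removable.} Take a branch of $Y$ near $z_*\in\Sigma\setminus\{0,\alpha_1,\alpha_2\}$. Let $\omega=p/q$ be as in Lemma \ref{lem:sep}, with $\Delta(z_*,t)\ne0$. Lift a path defining the branch to $\mathcal S$. It ends near a point $\theta_*$ over $z_*$. After a small perturbation of the path, the identity \eqref{eq:trace} continues along it. All its terms other than $Y(x)Xx$ are holomorphic at $\theta_*$, and $Xx\neq0$ there. So the branch is holomorphic at $z_*$.

\emph{Step 4: the chain relation.} Take a branch of $Y$ near a non-zero root $\alpha_i$. A path defining it lifts to a path that ends near an end point of a chain. The translates of this path by multiples of $\omega$, slightly perturbed, define branches $Y_j$ at all points of the chain. These branches do not change when $\omega$ varies slightly. The function
\[
\textstyle\sum_j^{\rm ch}\big(Y_j(x_j)Xx_j+e\circ F^j\big)
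\]
is holomorphic on the universal cover of $\{0<|s|<\epsilon\}$, and holomorphic in $\omega$. For the rationals of Lemma \ref{lem:sep}, the remaining terms of \eqref{eq:trace} are holomorphic at $s=0$, so this sum is too. Its monodromy and its negative Laurent coefficients thus vanish on a dense subset of an interval, and hence identically. If $W_j'=Y_j$ and $H=\sum_j^{\rm ch}W_j(x_j)$, it follows that $H+H_e$ is holomorphic near $s=0$. In particular $H$ is meromorphic.

\emph{Step 5: monodromy.} We have $x_{-1}=f(x)-y$ and $x_2=f(y)-x$. Therefore
\begin{align}
H_x&=f'(x_0)Y_{-1}+Y_0-Y_2,\label{eq:Hx}\\
H_y&=-Y_{-1}+Y_1+f'(x_1)Y_2,\label{eq:Hy}\\
H_{xy}&=-f'(x_0)Y_{-1}'-f'(x_1)Y_2',\label{eq:Hxy}
\end{align}
where $Y_j$ is evaluated at $x_j$, and $Y_2=0$ if $b\ne0$. The left-hand sides are meromorphic near $s=0$. We claim that $Y_j'$ is meromorphic at both ends of the chain. If $b\neq0$, this is \eqref{eq:Hxy} and its mirror image under $j\mapsto-j$.

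If $b=0$, put $\varkappa=f'(x_0)/f'(x_1)$ and use $\xi=x_{-1}$, $\xi'=x_2$ as independent variables. By \eqref{eq:Hxy}, $\varkappa Y_{-1}'+Y_2'$ is meromorphic. Apply $\partial_\xi$, divide by $\varkappa$, and apply $\partial_{\xi'}$. This shows that $(\log\varkappa)_{\xi\xi'}Y_{-1}'$ is meromorphic. If $(\log\varkappa)_{\xi\xi'}\equiv0$, then
\[
d\log\varkappa=A(z_{-1})\,dx_{-1}+B(z_2)\,dx_2
\]
with $A,B$ rational. But $f'=(2z-\alpha-\bar\alpha z^2)/((z-\alpha)(1-\bar\alpha z))$ has a zero $z_c$ with $z_c,R(z_c)\in\C^*$. The left-hand side has a pole along the line $z_0=z_c$. The right-hand side does not, because $z_{-1}=R(z_c)/z_1$ and $z_2=R(z_1)/z_c$ are non-constant on that line. So $Y_{-1}'$ is meromorphic, and then so is $Y_2'$.

Thus $Y'$ continues meromorphically along every path in $\D\setminus\{0\}$. It is single-valued near the unit circle, hence on $\D\setminus\{0\}$. A loop around $s=0$ therefore changes each $Y_j$ by a constant $c_j$. As $H$ is single-valued, $\sum_j^{\rm ch}c_j\,dx_j=0$. Since $f$ is not affine, all $c_j$ vanish. So $Y$ is single-valued and meromorphic on $\D\setminus\{0\}$. By \eqref{eq:Hx} it is also meromorphic at $0$. Being real on the unit circle, it is rational.
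\end{proof}

\subsection{Classification of the solutions}

The tangent space to the family of derivatives of Suris potentials is
\[
\mathcal T=\{\im\big((c_1z+c_2z^2)/Q\big):c_1,c_2\in\C\}.
\]
It consists of the real rational functions $Y$ of mean zero for which $Q^*Y$ is holomorphic in $\overline\D$. Indeed, a real rational function of mean zero is determined by its principal parts in $\D$.

\begin{proposition}\label{prop:kernel}
Let $Y$ have mean zero and satisfy \eqref{eq:trace} with $e=0$. If $ab\ne0$, then $Y\in\mathcal T$. Otherwise $Y\in\mathcal T+\re(\C Y_*)$, where
\[
Y_*=(Q^*)^{-2}\ \text{ if }a=0,\qquad Y_*=\frac d{dx}\,\frac1{z-\alpha}\ \text{ if }b=0 .
\]
\end{proposition}

\begin{proof}
Now $H$ is holomorphic near $s=0$.

\emph{The case $b\neq0$.} The function $x_1$ is holomorphic, and constant on $s=0$, while $dx_0$ has a simple pole. Hence $\partial_x=-\{x_1,\cdot\}$ is holomorphic and tangent to $s=0$, and $\partial_y=\{x_0,\cdot\}$ has at most a simple pole. So $H_x$ is holomorphic, and $H_y,H_{xy}$ have at most simple poles.

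Let $\nu$ be the order of vanishing of $f'(x_0)$ at $s=0$. We have $R'(0)=\bar a-a\bar b$, which vanishes only if $a=0$, and then $R''(0)\neq0$. Also, $z_0$ has a double zero exactly when $\alpha_1=\alpha_2$. So $\nu=2$ if $\alpha_1=\pm\alpha_2$, and $\nu=1$ otherwise. By \eqref{eq:Hxy}, the poles of $Y$ at $\alpha_1,\alpha_2$ have order at most $\nu$. By \eqref{eq:Hx}, $Y$ is then holomorphic at $0$. If $a\ne0$, this means that $Y\in\mathcal T$.

If $a=0$, then $x_1+x_{-1}=f(x_0)$ is constant up to $O(s^2)$. By \eqref{eq:Hy}, the double poles of $Y$ at $\pm\alpha$ have equal leading coefficients in the variable $x$. The same is true of the even function $Y_*$, and the result follows.

\emph{The case $b=0$.} Put $\tau=t-\gamma(\alpha)$ and $\varrho=1-|\alpha|^2$. From $(\partial_sz)^2=\Delta$ and $\partial_s^2z=\frac12\Delta_z$ we get
\begin{equation}\label{eq:expansions}
\begin{aligned}
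z_{-1}-\alpha&=\pm\alpha\tau s+\mu s^2+\dots,&\qquad\mu&=\tfrac\alpha2(\tau^2-\varrho\tau-2\varrho),\\
z_0&=\pm\alpha s+\mu_0s^2+\dots,&\qquad\mu_0&=\tfrac\alpha2(t+2).
\end{aligned}
\end{equation}
All the coefficients are polynomials in $t$. The involution $\iota$ gives $z_{1-j}(s)=z_j(-s)$. Write $W$ as the sum of a rational function $W^r$ and multiples of $\log z$ and $\log(z-\alpha)$. Up to a multiple of $\log s$, the singular part of $H$ is twice the even part of the principal part of
\[
K=W^r(z_{-1})+W^r(z_0).
\]
The Laurent coefficients of $W^r(z_0)$ are polynomials in $t$. Let $n$ be the order of the pole of $W^r$ at $\alpha$. If $n\geq2$ is even, the coefficient of $s^{-n}$ in $K$ has a pole of order $n$ at $\tau=0$. If $n\ge3$ is odd, the coefficient of $s^{1-n}$ has a pole of order $n+1$ there, since $\mu\neq0$ at $\tau=0$. Thus
\begin{equation}\label{eq:order}
\text{if } n\ge2,\text{ the coefficient of } s^{-2\lfloor n/2\rfloor}\text{ in } H \text{ is not identically zero.}
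\end{equation}
So $n\le1$. Next, suppose $W^r$ has a pole of order $m\ge2$ at $0$. For even $m$, the coefficient of $s^{-m}$ in $K$ is a non-zero constant. For odd $m$, the coefficient of $s^{1-m}$ is non-constant, because $\mu_0$ is. So $m\le1$. Subtracting a multiple of $Y_*$ from $Y$ therefore leaves at most simple poles at $0$ and $\alpha$.
\end{proof}

\section{Second-order obstructions}\label{sec:second}

When $ab=0$ we must decide whether the direction $Y_*$ leads to integrable potentials. The next proposition gives what we need in all cases.

\begin{proposition}\label{prop:model}
After shrinking $J$, there are a smooth family of analytic potentials $V_\p$, with $\p$ near $\p_0\in\R^d$ and $V_{\p_0}=V_S$, a smooth family of functions $I_\p$ near the annulus $\{\omega\in J\}$ with $I_{\p_0}=I$, and a function $\eta(\p)\ge0$ with the following properties.
\begin{enumerate}
\item[(i)] The derivatives $\partial_{\p_i}V_\p'$ at $\p_0$ are linearly independent. Their span contains every solution of mean zero of \eqref{eq:trace} with $e=0$.
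\item[(ii)] The defect $E_\p=I_\p\circ F_{V_\p}-I_\p$ satisfies $\norm{E_\p}_{C^1}\le C\eta(\p)$. If $\eta(\p)=0$, then $V_\p$ is a Suris potential.
\item[(iii)] If $\p_k\to\p_0$ and $\eta(\p_k)>0$, then a subsequence of $E_{\p_k}\circ F^{-1}/\eta(\p_k)$ converges uniformly to a function $e$ for which \eqref{eq:trace} has no solution.
\end{enumerate}
\end{proposition}

\begin{proof}
If $ab\ne0$, take the Suris family with its integrals, and $\eta=0$.

\emph{The family for $a=0$.} Let $\p=(b,\kappa,c)\in\C^3$, with $(\kappa,c)$ near $0$. Let $S_{\kappa,b}$ be the Suris potential with polynomial $1+\kappa z+bz^2$, and $I_{\kappa,b}$ its integral. Let $\tilde S_{b,c}$ be the Suris potential of frequency $4\pi$ with polynomial $(1+bz)^2+\bar cz^2$, so that $\tilde S_{b,0}=S_{0,b}$. Its map has the integral $\tilde I(z^2,w^2)$, where $\tilde I$ is the integral associated with this polynomial. For $c=0$ one checks that $\tilde I(z^2,w^2)+2+2|b|^2=I_{0,b}^2$. Shrink $J$ so that $t\neq0$, and let $\tilde I_{b,c}$ be the branch of $(\tilde I(z^2,w^2)+2+2|b|^2)^{1/2}$ equal to $I_{0,b}$ at $c=0$. Put
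\[
V_\p=S_{\kappa,b}+\tilde S_{b,c}-S_{0,b},\qquad I_\p=I_{\kappa,b}+\tilde I_{b,c}-I_{0,b},\qquad\eta=|\kappa||c| .
\]
The defect vanishes when $\kappa c=0$. The first variation of $V_\p'$ in $c$ is $\frac1{2\pi}\im(cY_*)$.

\emph{The family for $b=0$.} Let $\p=(\alpha,\kappa,c)\in\C^3$, with $(\kappa,c)$ near $0$. Let $S_{\alpha,\kappa}$ be the Suris potential with roots $\alpha,\kappa$, and $I_{\alpha,\kappa}$ its integral. For the map of $S_{\alpha,0}$, the elliptic function $W_*=1/(z-\alpha)$ has two simple poles, at $\zeta-\omega$ and $\zeta+2\omega$. In terms of the Weierstrass function,
\[
XW_*=k(\omega)\big[\wp(\theta-\zeta+\omega)-\wp(\theta-\zeta-2\omega)\big].
\]
So $I_*=-k(\omega)\sum_{i=-1}^1\wp(\theta-\zeta-i\omega)$ solves $I_*-I_*\circ F^{-1}=-XW_*$. Put
\[
V_\p=S_{\alpha,\kappa}+2\re(cW_*),\qquad I_\p=I_{\alpha,\kappa}+2\re(cI_*),\qquad\eta=|c|(|c|+|\kappa|).
\]
The defect vanishes when $c=0$, and vanishes to first order at $\kappa=c=0$.

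In both cases (ii) follows from Taylor's formula, and (i) from Proposition \ref{prop:kernel}. It remains to prove (iii).

\emph{The limit $e$.} Each first variation $W$ of $V_\p$ in $(\kappa,c)$ comes with a first variation $I_W$ of $I_\p$, and
\begin{equation}\label{eq:first}
I_W-I_W\circ F^{-1}=-XW .
\end{equation}
The function $I_W$ is meromorphic. Its poles in $\mathcal S$ lie on the chains and avoid the last point of each chain. This is clear for the terms involving $I_*$, and the other variations are Laurent polynomials in $(z,w)$ divided by functions of $t$. Put
\[
\mathsf b(W,\tilde W)=W'\tilde W'I_{yy}+W'\partial_yI_{\tilde W}+\tilde W'\partial_yI_W ,
\]
with $W',\tilde W'$ evaluated at $x$. Let $W_c,W_\kappa$ be the first variations in the directions $c,\kappa$. The quadratic part of $E_\p\circ F^{-1}$ in $(\kappa,c)$, at $\p_0$, is $\mathsf b(W_c,W_\kappa)$ if $a=0$, and $\mathsf b(W_c,\frac12W_c+W_\kappa)$ if $b=0$. The other quadratic terms cancel because the corresponding families are exactly integrable. Taylor's formula, applied at fixed $b$ or $\alpha$, has remainder $o(\eta)$. So every limit in (iii) has the form $e=\mathsf b(W,\tilde W)$, where $W=W_c$ with $c\neq0$, and
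\[
\tilde W=W_\kappa\ne0\quad\text{if }a=0,\qquad\tilde W=W_{\tilde c}+W_\kappa\neq0\quad\text{if }b=0 .
\]

Fix a chain with last index $n$, and write $W_j=W(x_j)$, $\tilde W_j=\tilde W(x_j)$. Let $\equiv$ denote equality modulo functions holomorphic near $s=0$. By \eqref{eq:first}, $\sum_j^{\rm ch}W_j\equiv0$, and $I_W\circ F^j=I_W\circ F^n+\sum_{j<k\le n}XW_k$ with $I_W\circ F^n\equiv0$. The same holds for $\tilde W$. Put $m_{jk}=\{W_j,X\tilde W_k\}+\{\tilde W_j,XW_k\}$. Since $W'(x)\partial_y=\{W(x),\cdot\}$, we obtain, with all indices in the chain,
\[
\sum_je\circ F^j\equiv\frac12\sum_jm_{jj}+\sum_{j<k}m_{jk}\equiv\frac12\sum_{j<k}(m_{jk}-m_{kj}).
\]
The second step uses $\sum_{j,k}m_{jk}\equiv0$. As $X$ is a derivation of the bracket, $e$ is admissible, with
\begin{equation}\label{eq:He}
H_e=\frac12\sum_{j<k}\big(\{W_j,\tilde W_k\}+\{\tilde W_j,W_k\}\big).
\end{equation}
Suppose that \eqref{eq:trace} has a solution $Y$. By Proposition \ref{prop:rational}, $Y$ is rational and its function $H$ satisfies $H\equiv-H_e$. We derive a contradiction.

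\emph{The obstruction for $a=0$.} Let $\xi=x_1-x_1|_{s=0}$ and $k=z_0/\xi$. By \eqref{eq:speeds}, $k$ is a non-zero multiple of $1/t$ on $s=0$, so $(\xi,k)$ are coordinates. We have $x_{-1}=\mathrm{const}-\xi+O(\xi^2)$, and $f'(x_0)=C\xi^2k^2+O(\xi^3)$ with $C\ne0$. Also $\{x_{-1},x_0\}=\{x_0,x_1\}=1$ and $\{x_{-1},x_1\}=f'(x_0)$.

The function $W'$ is even in $z$ and regular at $0$, and $W'(x_{\pm1})=C'\xi^{-2}+O(\xi^{-1})$ with $C'\ne0$. The function
\[
\tilde W'=-\frac1{2\pi i}\Big(\frac{\kappa z}Q-\frac{\bar\kappa z}{Q^*}\Big)
\]
has simple poles at $\pm\alpha$. It has a simple zero at $0$, since $|b|<1$. So \eqref{eq:He} gives
\[
H_e=\xi^{-1}(C_0+C_1k+C_2k^2)+O(1),
\]
with constants $C_i$ and $C_1\neq0$. In these coordinates $\partial_x=2\pi ik\partial_k$ and $\partial_y=\partial_\xi-\xi^{-1}k\partial_k$. Hence \eqref{eq:Hxy} gives
\[
Y'(x_{-1})=\xi^{-4}(C_1'k^{-1}+C_2')+O(\xi^{-3}),\qquad C_1'\neq0 .
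\]
But the leading coefficient of a meromorphic function of $x_{-1}$ is constant along $s=0$. This is a contradiction.

\emph{The obstruction for $b=0$.} Up to rational terms holomorphic in $\D$,
\[
W=\frac c{z-\alpha},\qquad \tilde W=\frac{\tilde c}{z-\alpha}+\frac{\tilde\kappa}z,\qquad c\ne0,\quad(\tilde c,\tilde\kappa)\neq(0,0).
\]
For $A=A_{-1}(t)/s+A_0(t)+\dots$ and $B$ of the same form, $A_sB_t-A_tB_s$ has a pole of order at most $3$. Its coefficient of $s^{-2}$ is $\dot A_0B_{-1}-A_{-1}\dot B_0$, where the dot denotes $d/dt$. Holomorphic functions of $z_j$ do not contribute to this coefficient. By \eqref{eq:expansions},
\[
\frac1{z_{-1}-\alpha}=\pm\frac1{\alpha\tau s}-\frac\mu{\alpha^2\tau^2}+\dots,\qquad\frac1{z_0}=\pm\frac1{\alpha s}-\frac{\mu_0}{\alpha^2}+\dots
\]
Using $z_{1-j}(s)=z_j(-s)$ and summing in \eqref{eq:He}, we find that the coefficient of $s^{-2}$ in $H_e$ is a non-zero constant times
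\begin{equation}\label{eq:obstruction}
\frac c\tau\,\frac d{dt}\Big(\tilde c\,\frac\mu{\tau^2}+\tilde\kappa\mu_0\Big)=\frac{c\alpha}2\Big(\tilde c\varrho\,\frac{\tau+4}{\tau^4}+\frac{\tilde\kappa}\tau\Big).
\end{equation}
The argument for \eqref{eq:order} applies to any rational $Y$ with poles in $\overline\D$ only at $0,\alpha$. It shows that the rational part of a primitive of $Y$ has a pole of order at most $3$ at $\alpha$. By \eqref{eq:expansions}, the coefficient of $s^{-2}$ in $H$ is then a combination of $\mu\tau^{-4}$, $\tau^{-2}$ and a polynomial. Equivalently, it is a combination of $(\tau+2)\tau^{-4}$, $\tau^{-2}$ and a polynomial. Comparison with \eqref{eq:obstruction} gives $\tilde c=\tilde\kappa=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

If $V_S$ is non-constant, shrink $J$ and take the family of Proposition \ref{prop:model}. If $V_S$ is constant, keep $J$ and take the Suris family, with $\eta=0$. Property (i) holds in this case too. Indeed, \eqref{eq:trace} then reads $\sum_jY(x+jp/q)=0$, and the hypothesis on $J$ forces $\hat Y(n)=0$ for $|n|\ge3$.

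Let $V_k\to V_S$ uniformly, with each $F_{V_k}$ rationally integrable in $J$. It suffices to show that $V_k$ is a Suris potential for large $k$. By Lemma \ref{lem:limit}, $V_k'\to V_S'$ uniformly. For each rational $\rho\in J$, the periodic curve of $F_{V_k}$ converges to that of $F=F_{V_S}$.

Let $\p_k$ minimize $\norm{V_k'-V_\p'}_{L^2}$ over a small closed ball about $\p_0$, and put $r_k=V_k-V_{\p_k}$. By (i), $\p_k\to\p_0$. For large $k$, $r_k'$ is therefore orthogonal to all $\partial_{\p_i}V_\p'|_{\p_k}$. Set
\[
\epsilon_k=\norm{r_k'}_{L^2}+\eta(\p_k).
\]
If $\epsilon_k=0$, then $V_k$ is a Suris potential by (ii). Suppose instead that $\epsilon_k>0$ along a subsequence.

Fix a non-zero smooth function $\chi$, supported in the interior of the range of $I$ on the annulus $\{\omega\in J\}$. Let $G=\chi(I_{\p_k})$ near that annulus and $G=0$ elsewhere. For large $k$, Proposition \ref{prop:hopf} applies to $V_k$, $V_{\p_k}$ and $G$, with uniform constants. It gives $\norm{r_k''}_{L^1}\le C\epsilon_k$.

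Thus the functions $Y_k=r_k'/\epsilon_k$ have mean zero and uniformly bounded variation. By Helly's theorem we may assume that $Y_k\to Y$ pointwise and boundedly. We may also assume that $\eta(\p_k)/\epsilon_k\to\sigma\in[0,1]$, and that the measures $|Y_k'|\,dx$ converge weakly. If $x$ is not an atom of the limit measure, then $Y_k(x^k)\to Y(x)$ whenever $x^k\to x$.

Let $(x_j)$ be an orbit on the periodic curve of $F_{V_k}$ of rotation number $p/q\in J$. Since $F_{V_{\p_k}}(x_{j-1},x_j)=(x_j,x_{j+1}-r_k'(x_j))$, the mean value theorem gives
\begin{align*}
0&=\sum_{j=0}^{q-1}\big[I_{\p_k}(x_j,x_{j+1})-I_{\p_k}(x_{j-1},x_j)\big]\\
&=\sum_{j=0}^{q-1}\big[r_k'(x_j)\,\partial_yI_{\p_k}(x_j,\tilde y_j)+E_{\p_k}(x_{j-1},x_j)\big],
\end{align*}
where $|\tilde y_j-x_{j+1}|\le|r_k'(x_j)|$. Divide by $\epsilon_k$, fix $x_0$ outside a countable set, and let $k\to\infty$.

If $\sigma>0$, then $Y/\sigma$ solves \eqref{eq:trace} with a function $e$ as in (iii), which is impossible. If $\sigma=0$, then $Y$ solves \eqref{eq:trace} with $e=0$, and $\norm Y_{L^2}=1$. But $Y$ is orthogonal to the span in (i), which contains it. This is also impossible. So $V_k$ is a Suris potential for large $k$.

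It remains to discuss the frequency. The families above contain a Suris potential that is not of frequency $2\pi$ only when $a=0\ne b$. Such a potential is $V(x)=\frac14\tilde V(2x)$, where $\tilde V$ has two distinct roots. Its map is rationally integrable in $(0,\frac14)$ and in $(\frac14,\frac12)$, by Proposition \ref{prop:aa} applied to the curves $g_t$ and $g_t^{-1}+1$ of $\tilde V$. So frequency $4\pi$ occurs whenever $\frac14\notin J$.

On the other hand, \eqref{eq:confocal} shows that $\gamma-2|Q|$ is not constant for $\tilde V$. Hence $g_{t_-}\le g_{t_-}^{-1}+1$ are different invariant curves of rotation number $\frac12$. By Proposition \ref{prop:mather}, $\beta_V(\rho)=\frac14\beta_{\tilde V}(2\rho)$ is not differentiable at $\frac14$. So $F_V$ has no curve of periodic points of rotation number $\frac14$. \qed

\section{Proof of Corollaries \ref{cor:beta} and \ref{cor:path}}\label{sec:cor}

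By Propositions \ref{prop:mather} and \ref{prop:aa}, the beta function of a Suris potential of frequency $2\pi$ is differentiable on $(0,\frac12)$. If $\beta_V$ agrees with it on a neighborhood of $J$, then $F_V$ is rationally integrable in $J$ by Proposition \ref{prop:mather}. Corollary \ref{cor:beta} now follows from Theorem \ref{thm:main}.

For Corollary \ref{cor:path}, consider the set of $\tau$ for which $V_\tau$ is a Suris potential of frequency $2\pi$. It is open by Theorem \ref{thm:main}, since $\frac14\in[\frac15,\frac13]$. It is also closed. Indeed, along a convergent sequence of such $\tau$ we may assume that the roots converge in $\overline\D$. If one of them reached the unit circle, then by \eqref{eq:poisson} the second derivative of the limit potential would have an atom. This is impossible for a $C^2$ function. Hence the set is all of $[0,1]$. \qed

\end{document}
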